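\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Statistical properties of homogeneous random matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study random matrix product states (RMPS) of bond dimension $\chi$ in which one Haar-random unitary is repeated at all $N$ sites. Their average state was left undetermined by Garnerone \emph{et al.} in PRA \textbf{82}, 052312. For open chains we prove that its trace distance from the maximally mixed state is of exact order $\min\{1,N^2/\chi^2\}$. For every fixed $k\ge2$, the distance between the $k$-th moment and its Haar value is of exact order $\min\{1,\sqrt N/\chi+N^2/\chi^2\}$. The ensemble is therefore an approximate state design, and all bounded observables are typical, if and only if $\chi\gg N$. Earlier results for finite homogeneous chains concerned local quantities and required $\chi\gg N^2$ or $\chi\ge N^5$. For periodic chains we show that $\chi\gg N$ suffices to reproduce the microcanonical state of the zero-momentum sector, as well as any fixed Haar moment of that sector.
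\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics assigns to an isolated system a uniform mixture of its accessible states, although the system may well be in a single pure state. Typicality explains why this works: a Haar-random pure state gives, with high probability, almost the same expectation values as the mixture \cite{PSW,GLTZ,Rei}. Such a state has exponentially many parameters, and one would like to know how little randomness produces the same effect.

Garnerone, de Oliveira, Haas and Zanardi examined this question for random matrix product states (RMPS) \cite{GOZ,GOHZ}. They showed that the average state is maximally mixed when the sites carry independent random tensors, and they left two problems open. The first is the homogeneous ensemble, in which a single tensor is repeated along the chain. They reduced its average to a sum over permutations but did not evaluate the sum. The second is whether the average reproduces the microcanonical state when the Hilbert space is constrained.

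Here we treat the first problem with matching upper and lower bounds, for the average and for every fixed higher moment. We also answer the second for the constraint of zero momentum. In both cases a bond dimension proportional to the length of the chain gives any prescribed small error.

Sec.~II reviews earlier work. Sec.~III defines the ensembles and states the results. Sec.~IV contains the proofs, and Sec.~V lists what remains open.

\section{Typicality Background}

\subsection{Local typicality}

Let the chain have $N$ sites of dimension $D$ and bond dimension $\chi$. For homogeneous RMPS, Ref.~\cite{GOZ} bounds the probability that a local expectation value deviates from its mean by $\epsilon$ by $c_1\exp(-c_2\epsilon^2D\chi/N^2)$. At fixed $D$ this is useful for $\chi\gg N^2$, and it does not identify the mean. Collins, Gonz\'alez-Guill\'en and P\'erez-Garc\'ia proved, with random boundary matrices, that a small central block is almost maximally mixed when $\chi\ge N^5$ \cite{CGP}. Gonz\'alez-Guill\'en, Junge and Nechita obtained a maximum entropy principle for finite blocks of an infinite chain, from a spectral gap that they established for $D\ge169$ \cite{GJN}.

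\subsection{Global typicality}

An ensemble is an approximate $k$-design if its $k$-th moment is close to that of Haar-random states. Small trace distance for $k=2$ already gives typicality for every bounded observable, local or not.

Global properties of RMPS have been studied mainly for independent tensors. Haferkamp \emph{et al.} proved equilibration and entropy bounds \cite{HBRE}. Lami, De Nardis and Turkeshi computed participation ratios exactly and gave numerical evidence of design behavior for $\chi\gg\sqrt N$ \cite{LDT}. Shallow circuits of independent gates give rigorous designs with polynomial bond dimension \cite{SHH,LL}, and Cama\~no \emph{et al.} found the exact fourth-moment tensor for independent Gaussian cores \cite{CEMT}.

The moments of Haar-random states in a momentum sector are described in Ref.~\cite{VB}. Ref.~\cite{FLN} compares the entanglement of homogeneous Gaussian MPS numerically with that of cyclically symmetrized Gaussian tensors.

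\subsection{Remarks}

With independent tensors the average factorizes over the sites. With one repeated tensor, the $k$-th moment is a Haar integral of degree $t=kN$. General methods for $t$ uses of an $n$-dimensional Haar unitary, such as path recording \cite{MH}, have errors of order $t^2/n$. At fixed $D$ they require $\chi\gg k^2N^2$. We shall see that the relative error really has its threshold at $N^2$. To reach $\chi\sim N$ in trace distance one must use the fact that different permutations of the sites are nearly orthogonal operators.

\section{Random matrix product states}

We use the sequential construction of Refs.~\cite{Sch,GOHZ}. Let $U$ be a Haar-random unitary on $\mathbb C^D\otimes\mathbb C^\chi$, with $D\ge2$. The $\chi\times\chi$ matrices $A^i=\langle i|U|0\rangle$ satisfy $\sum_iA^{i\dagger}A^i=\I$. An ancilla that starts in a unit vector $|\phi_I\rangle$ and meets the $N$ sites in turn produces the open chain
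\begin{equation}
|\Psi\rangle=\sum_{\mathbf i}|i_1\cdots i_N\rangle\otimes A^{i_N}\cdots A^{i_1}|\phi_I\rangle .
\end{equation}
This is a unit vector in dimension $d=D^N\chi$. When $\chi$ is a power of $D$, it is the staircase state of Ref.~\cite{LDT} with all gates equal. Let $\rho$ be its reduced state on the $N$ sites. The periodic chain is
\begin{equation}
|\psi\rangle=\sum_{\mathbf i}\Tr(A^{i_N}\cdots A^{i_1})\,|i_1\cdots i_N\rangle .
\end{equation}
It belongs to the space $\mathcal H_0$ of translation-invariant vectors and is almost surely nonzero.

We write $\Psi=|\Psi\rangle\langle\Psi|$, $\psi=|\psi\rangle\langle\psi|$ and $\hat\psi=\psi/\Tr\psi$. An overbar denotes the average over $U$. The $k$-th moments of Haar-random states in $\mathbb C^d$ and in $\mathcal H_0$ are $\Omega_k$ and $\Omega^0_k$, and
\begin{equation}
\Delta_k=\big\|\overline{\Psi^{\otimes k}}-\Omega_k\big\|_1 .
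\end{equation}
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants independent of $N$, $D$, $\chi$ and $k$. The constant $\chi_0$ is also universal.

\emph{Average state.} For $N\ge3$ and $\chi\ge\chi_0$,
\begin{equation}
\big\|\overline\rho-\I/D^N\big\|_1\asymp\min\{1,N^2/\chi^2\}.\label{main1}
\end{equation}
Under the same conditions the relative error obeys
\begin{equation}
\big\|D^N\overline\rho-\I\big\|_\infty\gtrsim\min\{1,N^4/\chi^2\},\qquad
\big\|D^N\overline\rho-\I\big\|_\infty\lesssim N^4/\chi^2\quad\text{if }\chi\ge8N^2.\label{main2}
\end{equation}

\emph{Higher moments.} For all $N$, $\chi$ and $k$,
\begin{equation}
\Delta_k\lesssim\frac{k\sqrt N}{\chi}+\frac{k^2(N+k)^2}{\chi^2}.\label{main3}
\end{equation}
For $k\ge2$, $N\ge3$ and $\chi\ge\chi_0$,
\begin{equation}
\Delta_k\gtrsim\min\Big\{1,\frac{\sqrt N}{\chi}+\frac{N^2}{\chi^2}\Big\}.\label{main4}
\end{equation}
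The two bounds match for every fixed $k\ge2$.

\emph{Periodic chains.} For all $N$, $\chi$ and $k$,
\begin{equation}
\big\|\overline{\hat\psi^{\otimes k}}-\Omega_k^0\big\|_1\lesssim\frac{kN}{\chi}+\sqrt\eta,\qquad\eta\equiv k^2N(5/6)^N.\label{main5}
\end{equation}
Note that $\Omega^0_1$ is the microcanonical state of the zero-momentum sector.

\section{Statistical properties}

\subsection{Haar averages as sums over permutations}

We first write the moments as power series in $x=1/\chi$. Put $t=kN$, and label the sites of the $k$ copies by $(a,j)$, with $1\le a\le k$ and $1\le j\le N$. For a permutation $\sigma$, let $|\sigma|$ be the least number of transpositions whose product is $\sigma$. It equals the number of points minus the number of cycles. For $\sigma\in S_t$, the operator $P_\sigma$ moves the content of site $p$ to site $\sigma p$. We use the normalized trace $\tr=D^{-t}\Tr$, for which $\tr P_\sigma=D^{-|\sigma|}$, and the norms $\|X\|_{(q)}=(\tr|X|^q)^{1/q}$.

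Let $J_j=\sum_{i<j}(i\,j)$ be the Jucys--Murphy elements. They commute, and symmetric functions of them are central in the group algebra \cite{Juc}. For $D\chi\ge t$, the Weingarten formula \cite{CS,MN} reads
\begin{equation}
\overline{\prod_{p=1}^tU_{u_pv_p}U^*_{u'_pv'_p}}=\frac1{(D\chi)^t}\sum_{\sigma,\tau\in S_t}W(\sigma^{-1}\tau)\prod_p\delta_{u_{\sigma p},u'_p}\delta_{v_{\tau p},v'_p},\qquad W=\prod_{j=1}^t(1+xJ_j/D)^{-1}.
\end{equation}
Here $f(\nu)$ denotes the coefficient of $\nu$ in an element $f$ of the group algebra. We apply this formula to three operators on the $t$ sites:
\begin{enumerate}
\item[(i)] $R=D^t\,\overline{\psi^{\otimes k}}$ for the periodic chain;
\item[(ii)] $R=D^N\overline\rho$ for the open chain, with $k=1$;
\item[(iii)] $R=d^k\langle e_1\cdots e_k|\overline{\Psi^{\otimes k}}|e_1\cdots e_k\rangle$ for the open chain, where $e_1,\dots,e_k$ are orthonormal ancilla vectors orthogonal to $\phi_I$.
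\end{enumerate}

In the open cases we close the $a$-th chain into a ring with an extra point $*_a$, called a star. Its outgoing bond carries $\phi_I$, and its incoming bond carries the final ancilla index. Let $T$ be the total number of points, which is $t$ or $t+k$. Let $\gamma\in S_T$ advance every point along its ring, and let $B$ be the group of permutations of the stars, trivial in case (i). Elements of $S_t$ fix the stars and commute with $B$.

For a pair $(\sigma,\tau)$, the physical indices give $P_\sigma$ and the bond indices form lines. A line leaving the output of the bra tensor $p$ passes through the ket output $\sigma p$, the ket input $\gamma\sigma p$ and the bra input $\tau^{-1}\gamma\sigma p$. It then reaches the bra output $\gamma^{-1}\tau^{-1}\gamma\sigma p$. Each closed line contributes a factor $\chi$.

In case (i) all lines are closed. In case (ii) one line is open; it joins $\phi_I$ to its conjugate and contributes 1. In case (iii) there are $2k$ open lines, each running from a ket $\phi_I$ or a bra $e_a$ to a bra $\phi_I$ or a ket $e_b$. Their product is 1 if every $e_a$ is joined to its own conjugate, and 0 otherwise.

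Call $(\sigma,\tau)$ admissible if its contribution is nonzero. For such a pair, let $\beta\in B$ send the star where a $\phi_I$ line ends to the star where it starts. The lines, open or closed, then correspond one-to-one to the cycles of $\mu=\gamma^{-1}\tau^{-1}\gamma\sigma\beta$. Collecting the powers of $\chi$, we find in all three cases
\begin{equation}
R=\sum_{(\sigma,\tau)\ \mathrm{admissible}}W(\sigma^{-1}\tau)\,x^{|\mu|}P_\sigma\equiv\sum_{p\ge0}x^pR_p .\label{expansion}
\end{equation}
The series converges for $\chi>t$. The $R_p$ do not depend on $\chi$, and they are Hermitian because $R$ is Hermitian for all large $\chi$.

The expansion is organized by the permutation
\begin{equation}
c=c(\sigma,\beta)=\gamma^{-1}\sigma^{-1}\gamma\sigma\beta,\qquad\gamma c\gamma^{-1}=(\sigma^{-1}\tau)(\gamma\mu\gamma^{-1}).\label{defect}
\end{equation}
By the second identity, a term of order $x^p$ has $|c|\le p$, and $|c|$ has the parity of $p$. A similar change of variables appears in Ref.~\cite{CGP}.

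In the open cases, $\sigma^{-1}\gamma\sigma$ has $k$ cycles of length $N+1$, with one star in each. If we iterate $\gamma c=\sigma^{-1}\gamma\sigma\beta$ starting from $*_a$, the next star we meet is therefore $\beta*_a$, after exactly $N+1$ steps. Hence $c$ determines $\beta$, then $\sigma^{-1}\gamma\sigma$, and finally $\sigma^{-1}(a,j)=(\sigma^{-1}\gamma\sigma)^j*_a$. Moreover $\gamma c$ has $k-|\beta|$ cycles while $\gamma$ has $k$, so $|c|\ge|\beta|$.

In the periodic case $c$ determines $\sigma$ up to the centralizer $Z$ of $\gamma$, which rotates and permutes the rings. Thus $(\sigma,\beta)\mapsto c$ is at most $z$-to-one, where $z=1$ for open chains and $z=|Z|=k!N^k$ for periodic chains.

\subsection{Bounds on the expansion}

We now show that the series (\ref{expansion}) is controlled in the norm $\|\cdot\|_{(2)}$ as soon as $\chi$ exceeds a multiple of $t+k^2$.

\emph{A positive majorant.} For power series in $x$ with coefficients in the group algebra, write $f\prec g$ if the modulus of every coefficient of $f$ is at most the corresponding coefficient of $g$. This relation is preserved by sums and products. Define the central element
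\begin{equation}
m_x=\prod_{j=1}^T(1-xJ_j)^{-1}.
\end{equation}
Then $W\prec m_x$ and $\sum_\nu x^{|\nu|}\nu=\prod_j(1+xJ_j)\prec m_x$. Also $m_x^2\prec m_{2x}$, because $p+1\le2^p$.

In Eq.~(\ref{expansion}) we may let $\beta$ run over all of $B$ and $\tau$ over all of $S_T$. By Eq.~(\ref{defect}) the sum over $\tau$ is then a convolution. Regarding $R$ as an element of the group algebra, we obtain
\begin{equation}
R\prec M(2x),\qquad M(x)\equiv\sum_{\sigma\in S_t}\sum_{\beta\in B}m_x\big(c(\sigma,\beta)\big)\,\sigma .\label{major}
\end{equation}

\emph{Products.} The majorant reproduces itself under multiplication. The coefficient of $\nu$ in $M(x)^2$ is
\[
\sum_{\sigma,\beta,\beta'}m_x\big(c(\sigma,\beta)\big)\,m_x\big(c(\sigma^{-1}\nu,\beta')\big).
\]
Put $\pi=\sigma\gamma\sigma^{-1}\beta^{-1}$ and $\kappa=\beta\beta'$. The two arguments are conjugate to $\pi^{-1}\gamma$ and $\nu\kappa\gamma^{-1}\nu^{-1}\pi$, respectively. Since $\pi=\gamma c(\sigma^{-1},\beta^{-1})$, each $\pi$ occurs at most $z$ times. Summing over all $\pi\in S_T$ gives the coefficient of $\nu\kappa\gamma^{-1}\nu^{-1}\gamma$ in $m_x^2$, and this permutation is conjugate to $c(\nu,\kappa)$. Therefore
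\begin{equation}
M(x)^2\prec z\,M(2x).\label{product}
\end{equation}

\emph{Size of the coefficients.} We need the estimate
\begin{equation}
m_x(\nu)\le2(36x)^{|\nu|}\qquad\text{for }0<Tx\le1/9.\label{wg}
\end{equation}
This is a bound on the Weingarten function. We derive it from the recursion that Collins and Matsumoto used for their uniform estimates \cite{CM}. Displaying $T$ as a superscript, we have $m_x^{(T)}(1-xJ_T)=m_x^{(T-1)}$. By centrality, for any point $p$ moved by $\nu$,
\begin{equation}
m_x(\nu)=x\sum_{i\ne p}m_x\big(\nu\,(i\,p)\big).\label{rec}
\end{equation}
Set $b(\ell)=\ell^{-2}+T^{-1}$ and $\varphi(\nu)=(36x)^{|\nu|}\prod b(\ell)$, where the product runs over the lengths of all cycles of $\nu$. Suppose that $p$ lies in a cycle of length $\ell\ge2$, and consider $x\sum_{i\ne p}\varphi(\nu(i\,p))/\varphi(\nu)$.

The points $i$ in the same cycle split it into lengths $u$ and $\ell-u$, once for each $u$. We have
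\[
\sum_{u=1}^{\ell-1}b(u)b(\ell-u)\le8b(\ell)\sum_{u\le\ell/2}b(u)\le8\Big(\frac{\pi^2}6+\frac12\Big)b(\ell)<18\,b(\ell),
\]
so these points contribute less than $1/2$. Every other $i$ merges two cycles, and $b(\ell+\ell')/[b(\ell)b(\ell')]\le T$. Those points contribute at most $36x^2T^2<1/2$.

The whole sum is thus less than 1. By Eq.~(\ref{rec}), the ratio $m_x/\varphi$ can attain its maximum only at the identity. Since $b(\ell)\le b(1)$ and $b(1)\ge1$, it follows that $m_x(\nu)\le(36x)^{|\nu|}m_x(\id)$. At the identity the recursion now gives
\[
m_x^{(j)}(\id)-m_x^{(j-1)}(\id)\le36x^2(j-1)\,m_x^{(j)}(\id)\qquad(j\le T).
\]
Hence $m_x(\id)\le(1-18x^2T^2)^{-1}<2$, which proves Eq.~(\ref{wg}).

\emph{Traces.} By Eq.~(\ref{wg}), $\tr M(x)\le2\Theta(36x)$, where
\begin{equation}
\Theta(y)=\sum_{\sigma,\beta}2^{-|\sigma|}y^{|c(\sigma,\beta)|}.
\end{equation}
We claim that there is a universal $\varepsilon>0$ such that $\Theta(y)\lesssim1$ in the following ranges: $y(t+k^2)\le\varepsilon$ for open chains, and $yt\le\varepsilon$ with $\eta\le1$ for periodic chains.

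Let $\Lambda$ be the set of points moved by $\sigma\beta$, and let $s$ be its size. The term with $s=0$ equals 1. Since $|\sigma|+|\beta|\ge s/2$ and $|c|\ge|\beta|$, every term is at most $2^{-s/2}(2y)^{|c|}$. A point $p$ is fixed by $c$ exactly when $\gamma\sigma\beta p=\sigma\gamma p$. This has three consequences:
\begin{enumerate}
\item[(a)] $c$ moves only points of $\Lambda\cup\gamma^{-1}\Lambda$;
\item[(b)] $c$ moves $p$ if $p\in\Lambda$ and $\gamma p$ is a star or lies outside $\Lambda$;
\item[(c)] $c$ moves $p$ if $p\notin\Lambda$ and $\gamma p\in\Lambda$ is not a star.
\end{enumerate}
Take $\lambda=1/(80ys)$, which is at least 1 for small $\varepsilon$. Summing over the permutations $c$ allowed by (a), we get for any $u\ge0$
\begin{equation}
\sum_{|c|\ge u}(2y)^{|c|}\le\lambda^{-u}\prod_{j<2s}(1+2y\lambda j)\le(80ys)^u e^{s/20}.\label{tail}
\end{equation}

For open chains, view each ring as the line $*_a,(a,1),\dots,(a,N)$, and divide $\Lambda$ into maximal intervals. Suppose that $r_0$ intervals start at a star and $r$ start elsewhere. By (b), $c$ moves the last point of every interval. By (c), it moves the point preceding each of the latter $r$ intervals. These $2r+r_0$ points are distinct, so $|c|\ge r+r_0/2$.

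The starting points can be chosen in at most $(t^r/r!)(k^{r_0}/r_0!)$ ways, and each $c$ occurs at most once. We apply Eq.~(\ref{tail}) together with
\[
s^r/r!\le20^re^{s/20},\qquad s^{r_0/2}/r_0!\le20^{r_0}e^{s/20}.
\]
The remaining dependence on $s$ is $(e^{3/20}/\sqrt2)^s\le(5/6)^s$. Summing over the length of an interval gives a factor 5 for each interval. Therefore
\begin{equation}
\Theta(y)\le\sum_{r,r_0\ge0}(8000\,yt)^r\big(100k\sqrt{80y}\big)^{r_0}\lesssim1 .
\end{equation}

For periodic chains, let $\Lambda$ consist of $r_0$ whole rings and $r$ maximal arcs in the other rings. By (b) and (c), $|c|\ge r$. The relation $\sigma^{-1}\gamma^j=(\gamma c)^j\sigma^{-1}$ determines $\sigma^{-1}$ on a ring from its value at one point. A ring not contained in $\Lambda$ has a known fixed point. Thus at most $t^{r_0}$ permutations $\sigma$ share the same $\Lambda$ and $c$. The same estimates, with $k^{r_0}/r_0!$ choices of whole rings, give
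\begin{equation}
\Theta(y)\le\sum_{r\ge0}(8000\,yt)^r\sum_{r_0\ge0}\frac{[kt(5/6)^N]^{r_0}}{r_0!}\lesssim e^\eta .
\end{equation}
This proves the claim. Elements of $Z$ have $c=\id$ and hence $r=0$, so the count also shows that
\begin{equation}
1\le\zeta\equiv\sum_{\sigma\in Z}D^{-|\sigma|}\le e^\eta .\label{zeta}
\end{equation}

\emph{The resulting bounds.} Let $\xi=K(t+k^2)$ for open chains and $\xi=Kt$ for periodic chains. The universal constant $K\ge1$ is chosen so that the trace bound applies to $M(8/\xi)$. Equations (\ref{major}) and (\ref{product}) imply $x^{2p}R_p^2\prec zM(4x)$ and, for open chains, $x^{4p}R_p^4\prec M(8x)$. Taking traces at $x=1/\xi$ gives
\begin{equation}
\|R_p\|_{(2)}\lesssim\sqrt z\,\xi^p,\qquad\|R_p\|_{(4)}\lesssim\xi^p\quad\text{(open chains)}.\label{coeff}
\end{equation}
For $\chi\ge2\xi$, and $\eta\le1$ in the periodic case, we conclude that
\begin{equation}
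\Big\|R-\sum_{p<q}x^pR_p\Big\|_{(2)}\lesssim\sqrt z\,(\xi/\chi)^q .\label{remainder}
\end{equation}

\subsection{Analytical results for the average MPS}

Consider case (ii), where $\|\overline\rho-\I/D^N\|_1=\|R-\I\|_{(1)}$ and $\xi\asymp N$. The condition $c=\id$ forces $\sigma=\id$, so $R_0=\I$. Here $c$ is a commutator, hence an even permutation, so $R_1=0$. Equation (\ref{remainder}) with $q=2$ gives the upper bound in Eq.~(\ref{main1}) when $\chi\ge2\xi$. For smaller $\chi$ that bound is trivial.

The lower bound comes from $R_2=\sum_\sigma w(\sigma)P_\sigma$. For $\sigma\ne\id$, the weight $w(\sigma)$ vanishes unless $|c|=2$. In that case we sum over the factorizations (\ref{defect}) with $|\sigma^{-1}\tau|+|\mu|=2$ and with $\sigma^{-1}\tau$ fixing the star. The leading coefficients of $W$ are $1$ at the identity, $-1/D$ at a transposition, $1/D^2$ at a pair of disjoint transpositions, and $2/D^2$ at a 3-cycle. This gives
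\begin{equation}
w(\sigma)=\begin{cases}
1-1/D&\text{if $\gamma c\gamma^{-1}$ moves the star},\\
(1-1/D)^2&\text{if it fixes the star and is two disjoint transpositions},\\
(1-1/D)(1-2/D)&\text{if it fixes the star and is a 3-cycle}.
\end{cases}
\end{equation}
All these weights are nonnegative. Since $\tr R=1$ for every $\chi$, we have $\tr R_2=0$, and therefore
\begin{equation}
R_2=\sum_{\sigma\ne\id}w(\sigma)\big(P_\sigma-D^{-|\sigma|}\big).\label{R2}
\end{equation}

Cut the chain at four of its $N+1$ bonds, the two end bonds being allowed, and exchange the second and fourth of the five pieces. This is a block interchange in the sense of Ref.~\cite{Chr}. Its $c$ consists of two disjoint transpositions at the cuts, so $w\ge1/4$. There are $\binom{N+1}4$ such permutations, and the family is closed under inversion. Now
\[
\tr R_2^2=\sum_{\sigma,\sigma'\ne\id}w(\sigma)w(\sigma')\big(D^{-|\sigma\sigma'|}-D^{-|\sigma|-|\sigma'|}\big),
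\]
and each term is nonnegative because $|\sigma\sigma'|\le|\sigma|+|\sigma'|$. Keeping only the block interchanges with $\sigma'=\sigma^{-1}$ yields $\tr R_2^2\ge\frac3{64}\binom{N+1}4\gtrsim N^4$. H\"older's inequality
\begin{equation}
\|X\|_{(1)}\ge\|X\|_{(2)}^3/\|X\|_{(4)}^2\label{holder}
\end{equation}
and Eq.~(\ref{coeff}) then give $\|R_2\|_{(1)}\gtrsim N^2$.

The terms beyond $R_2$ have total norm $\lesssim N^3/\chi^3$. Hence $\|R-\I\|_{(1)}\gtrsim N^2/\chi^2$ whenever $3\le N\le\varepsilon'\chi$, for a universal $\varepsilon'>0$.

For longer chains, observe that tracing out the last site of $\overline\rho$ gives the average state of the shorter chain, since $\sum_iA^{i\dagger}A^i=\I$. The distance is therefore nondecreasing in $N$. Comparing with the length $\lfloor\varepsilon'\chi\rfloor$, which is at least 3 for $\chi\ge\chi_0$, completes the proof of Eq.~(\ref{main1}).

We turn to the relative error. The sum of all coefficients of $M(2x)$ is at most $\prod_{j\le N}(1-2xj)^{-1}$, which is at most 2 at $x=1/(4N^2)$. Thus $\|R_p\|_\infty\le2(4N^2)^p$, and the upper bound in Eq.~(\ref{main2}) follows. By Eq.~(\ref{R2}),
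\[
\langle0\cdots0|R_2|0\cdots0\rangle=\sum_{\sigma\ne\id}w(\sigma)\big(1-D^{-|\sigma|}\big)\ge\frac18\binom{N+1}4 .
\]
The later terms are $\lesssim N^6/\chi^3$, so the lower bound holds when $N^2/\chi$ is below a small universal constant. The normalized partial trace contracts the operator norm, so monotonicity in $N$ again extends the bound to longer chains. This proves Eq.~(\ref{main2}).

\subsection{Random MPS and uniformly distributed states}

For the higher moments we use case (iii). We may assume $\chi\ge2\xi$, since Eq.~(\ref{main3}) is trivial otherwise.

\emph{The first-order term.} As before, $R_0=\I$. At first order $c$ is a transposition. The permutation $\gamma c$ has $k-|\beta|$ cycles, so $c$ must join two different rings $a$ and $b$, and $\beta=(*_a\,*_b)$. Consecutive stars of $\gamma c$ are $N+1$ steps apart. Hence $c$ exchanges points at the same position $j\in\{0,\dots,N\}$, where position 0 is the star. The unique corresponding $\sigma$ is the exchange of the first $j$ sites of copies $a$ and $b$. We write $F_j^{ab}$ for its operator.

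There are two possibilities for $\tau$. The choice $\tau=\sigma$ has weight 1, and is admissible with this $\beta$ exactly for $1\le j\le N-1$. The choice $\mu=\id$ has weight $-1/D$. It requires $\tau$ to exchange the first $j+1$ sites, and is admissible exactly for $0\le j\le N-1$. Adding the two contributions,
\begin{equation}
R_1=Y-\binom k2D^{-N},\qquad Y=\Big(1-\frac1D\Big)\sum_{a<b}\sum_{j=1}^{N-1}\big(F_j^{ab}-D^{-j}\big).
\end{equation}
The trace $\tr(F_j^{ab}F_l^{a'b'})$ equals $D^{-|j-l|}$ for equal pairs and $D^{-j-l}$ for different pairs. It follows that $\tr Y^2\lesssim k^2N$.

The scalar part of $R_1$ matches the Haar normalization
\[
h\equiv\prod_{j<k}(1+j/d)^{-1}=1-x\binom k2D^{-N}+O(k^4/d^2).
\]
Equation (\ref{remainder}) therefore gives
\begin{equation}
\|R-h-xY\|_{(2)}\lesssim\xi^2/\chi^2,\qquad\|R-h\|_{(2)}\lesssim k\sqrt N/\chi+\xi^2/\chi^2 .\label{Rh}
\end{equation}

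\emph{The full moment.} Let $Q$ project all $k$ ancillas onto the orthogonal complement of $\phi_I$. Let $\mathcal P=\sum_{\alpha\in S_k}P_\alpha\otimes P'_\alpha$, where $P_\alpha$ permutes the chains and $P'_\alpha$ permutes the ancillas. Then $\mathcal P\ge0$ and $\Omega_k=hd^{-k}\mathcal P$.

The law of $U$ is invariant under conjugation by ancilla unitaries $V$. Hence $\overline{\Psi^{\otimes k}}$ commutes with $V^{\otimes k}$ whenever $V\phi_I\propto\phi_I$, and in particular it commutes with $Q$. By Schur--Weyl duality its $Q$ block has the form $\sum_\alpha X_\alpha\otimes P'_\alpha Q$. The $X_\alpha$ are unique because $\chi-1\ge k$, and $X_{\id}=d^{-k}R$. The moment is unchanged by left or right multiplication with $P_\alpha\otimes P'_\alpha$, so $X_\alpha=P_\alpha X_{\id}=X_{\id}P_\alpha$. Thus
\begin{equation}
Q\big(\overline{\Psi^{\otimes k}}-\Omega_k\big)Q=d^{-k}\,\mathcal P\,\big[(R-h)\otimes Q\big],\label{block}
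\end{equation}
and the two factors commute. The trace norm of this block is
\[
d^{-k}\,\Tr\big[\mathcal P(|R-h|\otimes Q)\big]\le\chi^{-k}\prod_{j<k}(\chi-1+j)\,\|R-h\|_{(1)}\le e^{k^2/2\chi}\|R-h\|_{(1)} .
\]
On the complement of $Q$, the state $\Omega_k$ has weight at most $k/\chi$. The weight of $\overline{\Psi^{\otimes k}}$ there exceeds that of $\Omega_k$ by at most the norm just estimated. Altogether
\[
\Delta_k\le2e^{k^2/2\chi}\|R-h\|_{(1)}+2k/\chi .
\]
Together with Eq.~(\ref{Rh}) and $\chi\ge k^2$, this proves Eq.~(\ref{main3}).

\emph{The lower bound.} Partial traces give $\Delta_k\ge\Delta_2\ge\|\overline\rho-\I/D^N\|_1$. So we may take $k=2$, and by Eq.~(\ref{main1}) we may again assume $\chi\ge2\xi$. Measure both ancillas in a basis containing $\phi_I$, and retain the outcomes that differ from each other and from $\phi_I$. This shows that
\[
\Delta_2\ge(\chi-1)(\chi-2)\chi^{-2}\,\|R-h\|_{(1)} .
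\]
The covariances of the $F_j\equiv F_j^{12}$ are nonnegative, so $\tr Y^2\ge3(N-1)/16$. The $F_j$ commute, and for $j_1\le j_2\le j_3\le j_4$,
\[
\tr(F_{j_1}F_{j_2}F_{j_3}F_{j_4})=D^{-(j_2-j_1)-(j_4-j_3)} .
\]
Hence $\|Y\|_{(4)}\lesssim\sqrt N$, and Eq.~(\ref{holder}) gives $\|Y\|_{(1)}\gtrsim\sqrt N$. By Eq.~(\ref{Rh}) we obtain $\sqrt N/\chi\lesssim\Delta_2+N^2/\chi^2$. Since Eq.~(\ref{main1}) gives $N^2/\chi^2\lesssim\Delta_2$, this proves Eq.~(\ref{main4}).

\emph{Typicality.} Let $O$ be any observable with $\|O\|_\infty\le1$, and let $O_0=O-(\Tr O/d)\I$. Testing the second moment against $O_0\otimes O_0$ gives
\begin{equation}
\overline{\big(\langle\Psi|O|\Psi\rangle-\Tr O/d\big)^2}\le4\Delta_2+\frac1d\lesssim\frac{\sqrt N}\chi+\frac{N^2}{\chi^2}.\label{typ}
\end{equation}
For any subsystem $S$ of dimension $d_S$, testing against the swap on $S$ gives
\begin{equation}
\overline{\|\rho_S-\I/d_S\|_1^2}\le d_S\overline{\Tr\rho_S^2}-1\le d_S\Delta_2+d_S^2/d .
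\end{equation}
Conversely, Eq.~(\ref{main1}) supplies an observable of norm 1 whose mean differs from $\Tr O/d$ by $\gtrsim\min\{1,N^2/\chi^2\}$. Along any sequence with $N,\chi\to\infty$, the left side of Eq.~(\ref{typ}) therefore vanishes uniformly in $O$ if and only if $\chi/N\to\infty$.

\subsection{Periodic chains and the microcanonical ensemble}

Finally we consider case (i). We may assume $\eta\le1/4$ and $\chi\ge4\xi$, since Eq.~(\ref{main5}) is trivial otherwise. Parity again gives $R_1=0$, while
\begin{equation}
R_0=\sum_{\sigma\in Z}P_\sigma=z\Pi .
\end{equation}
Here $\Pi$ projects onto the symmetric subspace of $\mathcal H_0^{\otimes k}$, so that $\Omega^0_k=\Pi/\Tr\Pi$. This leading term is the analogue of the Gaussian limit of traces of fixed words in independent Haar unitaries \cite{MSS}.

By Eq.~(\ref{zeta}), $\tr\Pi=\zeta/z$ and $D^{-t}R_0=\zeta\Omega_k^0$. Both $R$ and $R_0$ are supported on $\Pi$. The Cauchy--Schwarz inequality then cancels the factor $\sqrt z$ in Eq.~(\ref{remainder}):
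\[
\|R-R_0\|_{(1)}\le\sqrt{\zeta/z}\,\|R-R_0\|_{(2)}\lesssim t^2/\chi^2 .
\]
For the unnormalized states we obtain
\begin{equation}
\big\|\overline{\psi^{\otimes k}}-\Omega_k^0\big\|_1\lesssim k^2N^2/\chi^2+\eta .\label{unnorm}
\end{equation}
Taking the trace in this bound for $k$ and for $2k$ copies shows that
\[
\overline{[(\Tr\psi)^k-1]^2}\lesssim k^2N^2/\chi^2+\eta .
\]
Since $\|\psi^{\otimes k}-\hat\psi^{\otimes k}\|_1=|(\Tr\psi)^k-1|$, Eq.~(\ref{main5}) follows.

The same normalization argument covers the open chain of Ref.~\cite{GOHZ} in which the ancilla is projected onto a vector $\phi_F$, provided that $\phi_F\perp\phi_I$. By Eq.~(\ref{block}), the $k$-th moment of $\sqrt\chi\,\langle\phi_F|\Psi\rangle$ is $D^{-t}\sum_\alpha P_\alpha R$, with $R$ as in case (iii). It lies within trace distance $k!\,\|R-\I\|_{(1)}$ of $D^{-t}\sum_\alpha P_\alpha$. For fixed $k$, the normalized states therefore form a $k$-design with vanishing error as $N\to\infty$ and $\chi/N\to\infty$.

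\section{Conclusions}

We have determined, up to constants, how far the open homogeneous RMPS ensemble is from the Haar ensemble at every fixed order. The term $\sqrt N/\chi$ comes from exchanging initial segments between copies, and it has the scaling observed for independent tensors in Ref.~\cite{LDT}. The term $N^2/\chi^2$ comes from exchanging blocks within one copy, which is possible only because the tensor is repeated. It places the threshold for designs and for global typicality at $\chi\sim N$. The relative error of the average state has its threshold at $\chi\sim N^2$. On a ring, the ensemble approximates the microcanonical state of the zero-momentum sector, which gives an instance of the relation proposed in Ref.~\cite{GOHZ}.

Some questions remain open. We have not shown that the dependence on $k$ in Eq.~(\ref{main3}) is optimal, and we have no matching lower bound for periodic chains. Our typicality estimates are second-moment bounds, so they do not give the exponential tails available in the larger-$\chi$ regimes of Refs.~\cite{GOZ,CGP}. It would also be interesting to treat a constraint on the energy.

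\end{document}
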